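\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\i}{\mathrm i}
\newcommand{\OM}{\Omega}
\newcommand{\Gam}{\varGamma}
\newcommand{\sph}{{\mathbb S^1}}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\BR}{\mathbb R}
\newcommand{\BT}{\mathbb T}
\newcommand{\bbf}{{\bf f}}
\newcommand{\btheta}{\boldsymbol\theta}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\HT}{\mathcal H}
\newcommand{\half}{\frac12}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title[Optimal stability for the attenuated momenta ray transform]{Optimal stability for the attenuated momenta ray transform of planar symmetric tensors}
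\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula of Novikov type which recovers a square integrable symmetric $m$-tensor in the unit disc from its attenuated momenta ray transform, for any complex attenuation in $H^m$. The $L^2$ norm of the tensor is controlled by $m+\half$ boundary derivatives of the moments, normalized by the length of the chord, and no angular derivative is needed. For the moments without normalization we find all the Sobolev exponents for which stability holds, including the endpoints. The regularity of the attenuation is optimal as well: the main estimate fails for a non-negative attenuation which belongs to $H^r$ for every $r<m$.
\end{abstract}

\section{Introduction}

This paper concerns the stable reconstruction of a symmetric $m$-tensor field $\bbf$ in a planar disc, $m\geq1$, from its attenuated integrals along lines with the weights $1,t,\dots,t^m$. For $m=1$, weighted integrals of this kind are used in Doppler tomography \cite{andersson} and in magneto-acousto-electric tomography \cite{kunyansky}. Tensors of higher order occur in the tomography of anisotropic media \cite{sharafutdinov}.

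The ray transform with the weight $1$ annihilates the potential fields, and Sharafutdinov proved that the next $m$ moments remove this kernel \cite{sharafutdinov}. In the absence of attenuation, inversion procedures and stability estimates on the whole space are given in \cite{KMSS,denisiuk}. For smooth attenuations, Krishnan, Mishra and Monard \cite{KMM} proved injectivity on simple surfaces; see also \cite{monard18} for the $0$-moment in the disc. The result closest to ours is due to Fujiwara, Omogbhe, Sadiq and Tamasan \cite[Theorem 2.1]{FOST}. For an attenuation $a\in C^{m+1,\kappa}(\ol\OM)$, $\kappa>\half$, in the unit disc $\OM$, and for real $\bbf\in H_0^{m+\frac32}$, they reconstruct $\bbf$ from its moments $I_a^k\bbf$ and obtain
\begin{equation}\label{eq:FOST}
\norm{\bbf}_{L^2(\OM)}\lesssim\sum_{k=0}^m\norm{I_a^k\bbf}_{m+\frac32,\,k+\half}.
\end{equation}
The first index counts derivatives in the direction of the ray, and the second counts derivatives along the boundary. Bhardwaj and Solanki \cite{BS} obtained the same exponents, with $m=2$, for the sum of a vector field and a $2$-tensor in a strictly convex domain.

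Here we determine the optimal form of \eqref{eq:FOST}. The $k$-th moment needs a total of $m+k+\half$ derivatives, instead of $m+k+2$, and the endpoint is admissible exactly when $m+k$ is odd. The dependence on $k$ and on the parity is caused by the short chords. Once the $k$-th moment is divided by the $k$-th power of the length of the chord, $m+\half$ boundary derivatives suffice for every $k$. We prove this for all square integrable fields and all complex $a\in H^m(\OM)$, and we show by an example that $H^m$ cannot be replaced by any $H^r$ with $r<m$.

As in \cite{FOST}, we use the holomorphic integrating factor from the inversion of the attenuated Radon transform \cite{ABK,novikov,natterer01,finch,BomanStromberg}. In place of the level by level reconstruction of \cite{FOST}, we solve a transport equation of order $m+1$ in one step, which extends Novikov's formula \cite{novikov} to the momenta. The formula is then estimated in two Banach algebras adapted to the regularity of the integrating factor; see Section \ref{sec:estimates}. Near the boundary we use the singular value decomposition of the Radon transform \cite{marr} and the associated Sobolev scale \cite{monard20}.

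\section{Statement of the main results}\label{sec:results}

Throughout, $m\geq1$ is an integer, $\OM$ is the unit disc, $\Gam=\del\OM$, and $\BR^2$ is identified with $\mathbb C$. For $\btheta=e^{\i\theta}\in\sph$ let $\btheta^\perp=\i\btheta$, and set
\[
t=x\cdot\btheta,\qquad s=x\cdot\btheta^\perp,\qquad \mu=\sqrt{1-s^2},\qquad X=\btheta\cdot\nabla=\del_t,\qquad X_\perp=\btheta^\perp\cdot\nabla=\del_s .
\]
Thus $2\mu$ is the length of the chord through $x$ with direction $\btheta$. The \emph{modes} of a function $u(x,\theta)=\sum_n u_n(x)e^{\i n\theta}$ are the functions $u_n$, and $P_\pm$ is the projection onto the modes with $\pm n\geq1$.

Let $\F_m$ be the space of all $f\in L^2(\OM\times\sph)$ with $f_n=0$ for $|n|>m$. We identify a symmetric $m$-tensor $\bbf$ with the function $\langle\bbf(x),\btheta^m\rangle\in\F_m$; their $L^2$ norms are equivalent. The space $\F_m$ also contains the sums of an $m$-tensor and an $(m-1)$-tensor. All functions may be complex valued, and functions on $\OM$ are extended by zero unless stated otherwise. We write
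\[
I^kF(s,\theta)=\int_\BR t^kF(s\btheta^\perp+t\btheta,\theta)\,dt,\qquad R=I^0,\qquad Da(x,\theta)=\int_0^\infty a(x+\tau\btheta)\,d\tau .
\]
The $k$-th attenuated moment of $f\in\F_m$ is $I_a^kf=I^k(e^{-Da}f)$.

Following \cite{FOST}, we regard $I_a^kf$ as a function of $(e^{\i\beta},\btheta)$ on the torus $\Gam\times\sph$. For $g=\sum g_{j,l}e^{\i(j\theta+l\beta)}$ and $\jp n=1+|n|$, let
\[
\norm{g}_{p,q}^2=\sum_{j,l}\jp j^{2p}\jp l^{2q}|g_{j,l}|^2 .
\]
For real $g$ this is equivalent to the norm in \eqref{eq:FOST}. It is convenient to replace $\beta$ by $\alpha=\theta-\beta+\frac\pi2\in\BT=\BR/2\pi\mathbb Z$, so that $s=\cos\alpha$ and $t=\sin\alpha$ on the torus. If $g=\sum\hat g(N,n)e^{\i(N\alpha+n\theta)}$, then
\begin{equation}\label{eq:norm}
\norm{g}_{p,q}^2=\sum_{N,n}\jp{n+N}^{2p}\jp N^{2q}|\hat g(N,n)|^2 .
\end{equation}
The outgoing boundary is $\Gam_+=\{0<\alpha<\pi\}$. We define the \emph{normalized moments} by
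\[
M^kF=\begin{cases}\mu^{-k}I^kF&\text{on }\Gam_+,\\ 0&\text{elsewhere on }\Gam\times\sph,\end{cases}
\qquad\qquad M_a^kf=M^k(e^{-Da}f).
\]
The notation $A\lesssim B$ means $A\leq CB$, with $C$ independent of the functions being estimated. An estimate whose right side is infinite is regarded as true.

\begin{theorem}\label{th:main}
Let $a\in H^m(\OM)$. Every $f\in\F_m$ is recovered from $I_a^0f,\dots,I_a^mf$ by the formulas \eqref{eq:Phi} and \eqref{eq:inversion} below, and
\begin{equation}\label{eq:main}
\norm{f}_{L^2}\leq Ce^{C\norm{a}_{H^m(\OM)}}\sum_{k=0}^m\norm{M_a^kf}_{0,\,m+\half},
\end{equation}
where $C$ depends only on $m$. The right side is finite whenever the modes of $f$, extended by zero, belong to $H^{m+\half}(\BR^2)$.
\end{theorem}

The exponential growth of the constant is unavoidable, as one sees from a fixed $f$ with compact support in $\OM$ and a large constant $a$. The next result lists all the valid estimates of the type \eqref{eq:FOST}.

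\begin{theorem}\label{th:exponents}
Let $p_k,q_k\geq0$ for $0\leq k\leq m$.

\textup{(i)} The estimate
\begin{equation}\label{eq:pq}
\norm{\bbf}_{L^2(\OM)}\leq C_a\sum_{k=0}^m\norm{I_a^k\bbf}_{p_k,q_k}
\end{equation}
holds for every $a\in H^m(\OM)$ and all symmetric $m$-tensors with components in $H_0^m(\OM)$ if and only if, for every $k$,
\begin{equation}\label{eq:condition}
p_k+q_k\geq m+k+\tfrac12,\quad\text{with strict inequality when $m+k$ is even.}
\end{equation}

\textup{(ii)} If $p_k+q_k<m+\half$ for some $k$, then \eqref{eq:pq} fails with $M_a^0,\dots,M_a^m$ in place of $I_a^0,\dots,I_a^m$.

In both parts the failure occurs for $a=0$ and real fields with components in $C_c^\infty(\OM)$.
\end{theorem}

In particular, \eqref{eq:FOST} remains true when the angular index $m+\frac32$ is lowered to any number greater than $m$. The hypothesis on the attenuation is optimal in the following sense.

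\begin{theorem}\label{th:rough}
There exist a function $a\geq0$ with compact support in $\OM$ and real symmetric $m$-tensors $\bbf_j$ with components in $C_c^\infty(\OM)$, such that $a\in C^{m-1,\kappa}$ for all $\kappa<1$, hence $a\in H^r$ for all $r<m$, and
\[
\norm{\bbf_j}_{L^2(\OM)}=1,\qquad \lim_{j\to\infty}\sum_{k=0}^m\norm{M_a^k\bbf_j}_{0,\,m+\half}=0 .
\]
\end{theorem}

Theorem \ref{th:main} also applies to parallel beam data. In $\BR^d$, the moments $I_a^k\bbf(\cdot,\btheta)$ are defined in the same way, as functions on the hyperplane orthogonal to $\btheta$.

\begin{cor}\label{cor:Rd}
Let $d\geq2$ and let $a\in C^m(\BR^d)$ have compact support. If $d=2$, it suffices that $a\in H^m(\BR^2)$ have compact support. Then all square integrable symmetric $m$-tensors supported in a fixed ball satisfy
\[
\norm{\bbf}_{L^2}^2\lesssim\sum_{k=0}^m\int_{\mathbb S^{d-1}}\norm{I_a^k\bbf(\cdot,\btheta)}^2_{H^{m+1/2}}\,d\btheta .
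\]
\end{cor}

\section{A priori estimates in two Banach algebras}\label{sec:estimates}

Let $H^r_\ev$ be the space of even functions of $\alpha$ in $H^r(\BT)$, and $H^r_+$ the space of functions in $H^r(\BT)$ which vanish on $(\pi,2\pi)$. Both are regarded as spaces of functions of $s=\cos\alpha$, $0<\alpha<\pi$. Some elementary facts about them are collected in Appendix \ref{app:circle}. We write $T_N$ and $U_N$ for the Chebyshev polynomials, $T_N(s)=\cos N\alpha$ and $U_{N-1}(s)=\sin N\alpha/\sin\alpha$.

The data will be measured in the space $\B$ of functions on the torus with finite norm
\[
\norm{g}_\B=\norm{g}_{0,m+\half}+\norm{g}_{\frac45,0}.
\]
By \eqref{eq:norm}, this is equivalent to $\norm{W\hat g}_{\ell^2}$ with $W(N,n)=\jp N^{m+\half}+\jp n^{\frac45}$. Let $\B_+$ consist of the elements of $\B$ which vanish outside $\Gam_+$. Fix $\sigma=\frac{12}{23}$. Then $\sigma>\half$, and
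\begin{equation}\label{eq:W}
\jp N^\sigma\jp n^\sigma=\big(\jp N^{\frac32}\big)^{\frac8{23}}\big(\jp n^{\frac45}\big)^{\frac{15}{23}}\leq W(N,n),\qquad \jp N^{2\sigma}\leq W(N,n).
\end{equation}

\begin{lemma}\label{lem:B}
Up to equivalence of norms, $\B$ is a Banach algebra of continuous functions. If $\psi(\cos\alpha,\theta)$ belongs to $\B$, then
\begin{equation}\label{eq:curve}
\sup_{x\in\ol\OM}\norm{\theta\mapsto\psi(x\cdot\btheta^\perp,\theta)}_{H^\sigma(\sph)}\lesssim\norm{\psi(\cos\alpha,\theta)}_\B .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $1/W\in\ell^2$, so $\norm{\hat g}_{\ell^1}\lesssim\norm g_\B$. Since $W(\xi+\xi')\lesssim W(\xi)+W(\xi')$, Young's inequality gives the algebra property.

Write $\psi=\sum_{N\geq0}\psi_N(\theta)T_N(s)$. For $|x|\leq1$, $T_N(x\cdot\btheta^\perp)$ is a trigonometric polynomial of degree at most $N$ bounded by $1$, so its derivative is bounded by $N$. The difference quotient form of the $H^\sigma$ norm then gives
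\[
\norm{\psi_N\,T_N(x\cdot\btheta^\perp)}_{H^\sigma}\lesssim\norm{\psi_N}_{H^\sigma}+\jp N^\sigma\norm{\psi_N}_{L^2}.
\]
Sum over $N$, apply the Cauchy--Schwarz inequality with $\sum\jp N^{-2\sigma}<\infty$, and use \eqref{eq:W}.
\end{proof}

In the interior we use the Banach space $\A$ of functions on $\OM\times\sph$ with finite norm
\begin{equation}\label{eq:A}
\norm u_\A=\norm u_{L^\infty(\OM;H^\sigma(\sph))}+\norm u_{L^2(\sph;W^{m,4}(\OM))}+\sup_n\norm{u_n}_{H^{m+1}(\OM)} .
\end{equation}
Note that $m+1$ derivatives are required of each mode, but not of the function itself. The proof below sums over the modes as Calder\'on and Zygmund do for singular integrals with variable kernels \cite{CZ}.

\begin{lemma}\label{lem:A}
We have $\norm{uv}_\A\lesssim\norm u_\A\norm v_\A$.
\end{lemma}

\begin{proof}
The first two terms of \eqref{eq:A} are estimated by the algebra property of $H^\sigma(\sph)\subset L^\infty$ and by Moser's inequality
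\[
\norm{uv}_{W^{m,4}}\lesssim\norm u_{L^\infty}\norm v_{W^{m,4}}+\norm v_{L^\infty}\norm u_{W^{m,4}}.
\]
For the third term we may assume that $u$ and $v$ have finitely many modes. Indeed, Fej\'er means do not increase \eqref{eq:A}, they converge in $L^2$, and the $H^{m+1}$ norm is weakly lower semicontinuous.

Expand $\del_x^\nu(uv)$, $|\nu|\leq m+1$, by the Leibniz rule. If both factors of a term carry at most $m$ derivatives, then both lie in $L^2(\sph;L^4(\OM))$. Their product lies in $L^1(\sph;L^2(\OM))$, so its modes are uniformly bounded in $L^2(\OM)$. The remaining terms are $v\,\del_x^\nu u$ and $u\,\del_x^\nu v$. For the first one,
\[
|(v\,\del_x^\nu u)_n(x)|^2\lesssim\norm{v(x,\cdot)}_{H^\sigma}^2\sum_l\jp l^{-2\sigma}|\del_x^\nu u_{n-l}(x)|^2 .
\]
Integrate over $\OM$ and use $2\sigma>1$. The other term is symmetric.
\end{proof}

Let $\HT g(s)=\frac1\pi\,\mathrm{p.v.}\!\int g(s')(s-s')^{-1}ds'$ be the Hilbert transform. The reconstruction uses the following operators, defined for $0\leq k\leq m$ and $\gamma\in L^2(\Gam_+)$:
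\begin{equation}\label{eq:K}
K_k^\pm\gamma(x,\theta)=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{\big(t\mp\i(s-s')\big)^{m-k}}{s-s'}\,(1-s'^2)^{\frac k2}\,\gamma(\arccos s',\theta)\,ds' .
\end{equation}

\begin{prop}\label{prop:K}
The operators $K_k^\pm:\B_+\to\A$ are bounded.
\end{prop}

\begin{proof}
Let $g=\mu^k\gamma$, extended by zero to $|s|>1$, and let $\psi=\HT g$. By the binomial formula, $K_k^\pm\gamma-t^{m-k}\psi$ is a finite sum of terms $x^\nu c_\nu(\theta)$ with $\norm{c_\nu}_{H^{4/5}}\lesssim\norm\gamma_\B$. These terms are bounded in $\A$, so it remains to estimate $t^{m-k}\psi(s,\theta)$.

On $|s|<1$, the Hilbert transform of $\sqrt{1-s^2}\,U_{N-1}(s)$, extended by zero, is $T_N(s)$. In other words, $\HT$ takes $\sin N\alpha$ to $\cos N\alpha$. Passing through the odd extension in $\alpha$, we see that $\HT$ maps $H_+^r$ to $H^r_\ev$ for $r\geq0$, and $\B_+$ to $\B$. Hence \eqref{eq:curve} bounds the first term of \eqref{eq:A}.

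Next, since $\del_s=-(\sin\alpha)^{-1}\del_\alpha$, Lemma \ref{lem:circle}(i) and induction give
\[
\del_s^jg=\sin^{k-j}\!\alpha\;\gamma_j,\qquad \norm{\gamma_j}_{L^2(\sph;H_+^{m-j+1/2})}\lesssim\norm\gamma_\B,\qquad 0\leq j\leq k .
\]
For $j<k$ and almost every $\theta$, these functions are continuous and vanish at $s=\pm1$. Thus they are also the derivatives of $g$ on the whole line, and $\del_s^j\psi=\HT\del_s^jg$. It follows that
\begin{equation}\label{eq:psi}
\norm{\del_s^j\psi}_{L^2(\sph;H_\ev^{m-j+1/2})}\lesssim\norm\gamma_\B,\qquad0\leq j\leq k .
\end{equation}
Put $\phi=\del_s^k\psi$. An $x$-derivative of $t^{m-k}\psi$ of order $J$ is a sum of terms
\[
c(\theta)\,t^{m-k-i}\,\del_s^j\psi,\qquad i+j=J,\quad i\leq m-k,
\]
where $c$ is a trigonometric polynomial.

Let $J\leq m$. If $j\leq k$, the term is bounded by a multiple of $|\del_s^j\psi|$. If $j=k+l>k$, then $l\leq m-k-i$, and since $|t|\leq\mu\leq1$ in $\OM$ the term is bounded by a multiple of $|\mu^l\del_s^l\phi|$. By \eqref{eq:psi} and Lemma \ref{lem:circle}(ii), both majorants are absolute values of functions bounded in $L^2(\sph;H^{1/2}(\BT))$. The embedding $H^{1/2}(\BT)\subset L^4(\BT)$ now bounds the second term of \eqref{eq:A}, and also the $H^m(\OM)$ norms of the modes.

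If $J=m+1$, the term is $c(\theta)\,t^l\del_s^{l+1}\phi$ with $l=m-k-i$. By \eqref{eq:psi} and Lemma \ref{lem:back}, its modes are bounded in $L^2(\OM)$, uniformly in their index.
\end{proof}

The norm of $\B$ contains a fraction of an angular derivative. The next estimate allows us to absorb it.

\begin{prop}\label{prop:angular}
For $k\geq0$ and $F\in L^2(\OM;H^1(\sph))$,
\[
\norm{M^kF}_{\frac67,0}\lesssim\norm{M^kF}_{0,\frac32}+\norm F_{L^2(\OM;H^1(\sph))} .
\]
\end{prop}

\begin{proof}
Since $|t|\leq\mu$ and $\mu\,d\alpha=|ds|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ML2}
\norm{M^jF}_{L^2(d\alpha\,d\theta)}\leq\sqrt2\,\norm F_{L^2(\OM\times\sph)},\qquad j\geq0 .
\end{equation}
Let $VF$ be the $\theta$-derivative of $F$ at fixed $x$. The $\theta$-derivative at fixed $(s,t)$ is $V+t\del_s-s\del_t$. Hence $\del_\theta I^jF=I^jVF+\del_sI^{j+1}F+js\,I^{j-1}F$, and on $\Gam_+$, at fixed $\alpha$,
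\begin{equation}\label{eq:recursion}
\del_\theta M^jF=M^jVF-\big(\del_\alpha+(j+1)\cot\alpha\big)M^{j+1}F+j\cot\alpha\,M^{j-1}F .
\end{equation}
This holds for $F\in C_c^\infty(\OM\times\sph)$, and by density it holds for our $F$ in the sense of distributions. By Hardy's inequality and duality, $\del_\alpha$ and $\cot\alpha$ map $L^2(0,\pi)$ to $H^{-1}(0,\pi)$, and $H^{-1}(0,\pi)$ to $H^{-2}(0,\pi)$. Using \eqref{eq:recursion} twice, we find that $\gamma=M^kF$ satisfies
\[
\del_\theta^2\gamma=\del_\theta b+c,\qquad \norm b_{L^2(\Gam_+)}+\norm c_{L^2(\sph;H^{-2}(0,\pi))}\lesssim\norm F_{L^2(\OM;H^1(\sph))}.
\]
Thus $-n^2\gamma_n=\i nb_n+c_n$ for the Fourier coefficients in $\theta$ at fixed $\alpha$.

Let $\Lambda\geq1$ be the self-adjoint operator in $L^2(0,\pi)$ such that $\Lambda^2$ has domain $H_0^2(0,\pi)$ and $\norm{\Lambda^2u}_{L^2}=\norm u_{H^2}$. The domain of $\Lambda^{3/2}$ is the interpolation space $H_+^{3/2}$; see \cite[Chapter 1, Section 11]{LM}. Splitting $\gamma_n$ by the spectral projection of $\Lambda$ on $[1,L]$ gives, for $n\neq0$,
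\[
\norm{\gamma_n}_{L^2}\lesssim L^{-\frac32}\norm{\gamma_n}_{H_+^{3/2}}+|n|^{-1}\norm{b_n}_{L^2}+L^2n^{-2}\norm{c_n}_{H^{-2}} .
\]
For $L=|n|^{4/7}$ each of the three coefficients is at most $|n|^{-6/7}$. Multiply by $|n|^{6/7}$, square and sum over $n$. The result follows from \eqref{eq:norm}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{The non-attenuated equation}
Define
\[
G^\pm F(x,\theta)=\half\int_\BR\operatorname{sgn}(t-t')\,F(s\btheta^\perp+t'\btheta,\theta)\,dt'\pm\frac1{2\i}\HT RF(s,\theta).
\]
These operators act for each $\theta$ separately, are bounded on $L^2(\OM\times\sph)$, and satisfy $XG^\pm F=F$. We use the following known fact \cite{natterer01,finch}: if $b\in C_c^\infty(\BR^2)$ does not depend on $\theta$, then $G^+b=-Db+\half(1-\i\HT)Rb$ has no negative modes. Since $G^+b$ is odd in $\btheta$, its mode $0$ vanishes too. By linearity and continuity, if $F$ has only modes $n\geq n_0$, then $G^+F$ has only modes $n\geq n_0+1$. By conjugation, $G^-$ lowers the highest mode in the same way.

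Let $w_\pm=t\mp\i s$. Thus $w_+=e^{\i\theta}\bar x$ and $w_-=e^{-\i\theta}x$. Define
\[
G_m^\pm F=\sum_{j=0}^m\frac{w_\pm^{m-j}}{j!\,(m-j)!}\,G^\pm\big[(-w_\pm)^jF\big].
\]

\begin{prop}\label{prop:G}
Let $F\in L^2(\OM\times\sph)$. If $F$ has only modes $n\geq-m$, then $G_m^+F$ has only modes $n\geq1$. If $F$ has only modes $n\leq m$, then $G_m^-F$ has only modes $n\leq-1$. Moreover,
\begin{equation}\label{eq:Gm}
\begin{aligned}
G_m^\pm F={}&\frac1{2\,m!}\int_\BR\operatorname{sgn}(t-t')(t-t')^mF(s\btheta^\perp+t'\btheta,\theta)\,dt'\\
&\pm\frac1{2\i}\sum_{k=0}^m\frac{(-1)^k}{k!\,(m-k)!}\,K_k^\pm M^kF .
\end{aligned}
\end{equation}
In particular, $X^jG_m^\pm F\in L^2(\OM\times\sph)$ for $j\leq m$, and $X^{m+1}G_m^\pm F=F$.
\end{prop}

\begin{proof}
In each term of $G_m^+F$ the lowest mode is raised by $m$ through the powers of $w_+$, and by one more through $G^+$. The argument for $G_m^-$ is the same. The kernel of $G_m^\pm$ is the kernel of $G^\pm$ multiplied by $(t\mp\i(s-s')-t')^m/m!$. In the integral along the line, $s=s'$. In the Hilbert transform we expand this factor in powers of $t'$ and obtain \eqref{eq:Gm}. The last assertion follows because $K_k^\pm M^kF$ is a polynomial in $t$ of degree at most $m$.
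\end{proof}

\subsection{The integrating factors}
Choose an extension $\tilde a\in H^m(\BR^2)$ of $a$, supported in $2\OM$, with $\norm{\tilde a}_{H^m}\lesssim\norm a_{H^m(\OM)}$. Set
\[
h^\pm=-G^\pm\tilde a,\qquad \rho=\i\HT R\tilde a .
\]
For $b$ supported in $2\OM$ we have $\norm{G^\pm b}_{L^\infty}\lesssim\norm b_{H^1}$. This follows from the trace theorem on lines and from $\norm{\HT Rb(\cdot,\theta)}_{H^1(\BR)}\lesssim\norm b_{H^1}$. By approximation, $h^\pm$ are continuous, and on $\ol\OM\times\sph$
\begin{equation}\label{eq:h}
h^+-h^-=\rho(s,\theta),\qquad h^\pm=\pm P_\pm\big[\rho(x\cdot\btheta^\perp,\theta)\big].
\end{equation}
Also $Xh^\pm=-a$ in $\OM$. Hence $h^\pm(x,\theta)-h^\pm(x_+,\theta)=Da(x,\theta)$, where $x_+\in\Gam$ is the exit point of the ray from $x$. Therefore
\begin{equation}\label{eq:conj}
M^k(e^{-h^\pm}f)=e^{-h^\pm}M_a^kf\qquad\text{on }\Gam\times\sph .
\end{equation}

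\begin{lemma}\label{lem:h}
We have
\begin{gather*}
\norm{h^\pm}_\A+\norm{h^\pm|_{\Gam\times\sph}}_\B+\norm{h^\pm}_{L^2(\sph;H^{m+1/2}(\OM))}\lesssim\norm a_{H^m(\OM)},\\
\norm{Da}_{L^\infty(\OM;H^1(\sph))}\lesssim\norm a_{H^1(\OM)} .
\end{gather*}
\end{lemma}

\begin{proof}
By the Fourier slice theorem, $R$ maps the functions in $H^r(\BR^2)$ supported in $2\OM$ boundedly to $L^2(\sph;H^{r+1/2}(\BR))$; see \cite[Section II.5]{nattererBook}. Since $\del_\theta R\tilde a=R(x^\perp\cdot\nabla\tilde a)$, where $x^\perp=\i x$, we obtain
\begin{equation}\label{eq:rho}
\norm\rho_{L^2(\sph;H^{m+1/2}(\BR))}+\norm{\del_\theta\rho}_{L^2(\sph;H^{1/2}(\BR))}\lesssim\norm a_{H^m(\OM)} .
\end{equation}
By Lemma \ref{lem:circle}(iii), $\rho(\cos\alpha,\theta)$ is bounded in $\B$. By \eqref{eq:curve}, $\rho(x\cdot\btheta^\perp,\theta)$ is then bounded in $L^\infty(\OM;H^\sigma(\sph))$. By \eqref{eq:rho} it is also bounded in $L^2(\sph;H^{m+1/2}(\OM))$. Its modes have derivatives of order $J\leq m+1$ of the form $\int c(\theta)\del_s^J\rho(x\cdot\btheta^\perp,\theta)\,d\theta$ with $|c|\leq1$. The adjoint of $R$ maps $L^2(\sph;H^{-1/2}(\BR))$ to $L^2(\OM)$, so the modes are uniformly bounded in $H^{m+1}(\OM)$. The projections $P_\pm$ are bounded in each of these four norms. The first estimate now follows from \eqref{eq:h} and $H^{m+1/2}(\OM)\subset W^{m,4}(\OM)$.

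For the second estimate we may assume $a\in C^1(\ol\OM)$. The trace theorem on lines bounds $Da$ in $L^\infty$. With $\ell=\mu-t=|x_+-x|$,
\[
VDa=\int_0^\ell\tau\,X_\perp a(x+\tau\btheta)\,d\tau+a(x_+)V\ell .
\]
In polar coordinates centered at $x$, the $L^2(\sph)$ norm of the first term is at most $\sqrt2\norm{\nabla a}_{L^2(\OM)}$. Next, $V\ell=st/\mu-s$, so $|V\ell|\leq2$, and $|V\ell|\leq|Vx_+|$. Hence the square of the $L^2(\sph)$ norm of the second term is at most $2\norm a^2_{L^2(\Gam)}$.
\end{proof}

\subsection{The reconstruction method}
From the data form the function
\begin{equation}\label{eq:Phi}
\Phi=\frac1{2\i}\sum_{k=0}^m\frac{(-1)^k}{k!\,(m-k)!}\Big[e^{h^+}K_k^+\big(e^{-h^+}M_a^kf\big)+e^{h^-}K_k^-\big(e^{-h^-}M_a^kf\big)\Big].
\end{equation}
We claim that, for every $f\in\F_m$,
\begin{equation}\label{eq:inversion}
f=(X+a)^{m+1}P_+\Phi\qquad\text{in }\OM\times\sph .
\end{equation}

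To see this, let $u^\pm=e^{h^\pm}G_m^\pm(e^{-h^\pm}f)$. By \eqref{eq:h}, the functions $e^{h^+}$ and $e^{-h^+}$ have no negative modes, while $e^{h^-}$ and $e^{-h^-}$ have no positive modes. By Proposition \ref{prop:G}, $u^+$ has only modes $n\geq1$ and $u^-$ has only modes $n\leq-1$. On almost every line $(X+a)(e^{h^+}v)=e^{h^+}Xv$ whenever $v,Xv\in L^2$. Thus $(X+a)^ju^+\in L^2$ for $j\leq m$, and $(X+a)^{m+1}u^+=f$.

Since $h^+-h^-$ is constant along lines, the first term of \eqref{eq:Gm} contributes equally to $u^+$ and to $u^-$. By \eqref{eq:conj}, $u^+-u^-=\Phi$. Therefore $u^+=P_+\Phi$, which proves \eqref{eq:inversion}.

\subsection{The stability estimate}
Below, $A$ denotes various quantities of the form $Ce^{C\norm a_{H^m(\OM)}}$. By Lemmas \ref{lem:B}, \ref{lem:A} and \ref{lem:h}, the exponentials in \eqref{eq:Phi} have norms at most $A$ in $\A$, and their traces have norms at most $A$ in $\B$. Proposition \ref{prop:K} gives
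\[
\sup_n\norm{\Phi_n}_{H^{m+1}(\OM)}\leq\norm\Phi_\A\leq A\sum_{k=0}^m\norm{M_a^kf}_\B .
\]
In terms of the Cauchy--Riemann operators, the $n$-th mode of $(X+a)u$ is $\del u_{n-1}+\ol\del u_{n+1}+au_n$. Since $m\geq1$, multiplication maps $H^m(\OM)\times H^{j+1}(\OM)$ to $H^j(\OM)$ for $0\leq j\leq m$. Consequently
\[
\sup_n\norm{((X+a)u)_n}_{H^j}\lesssim(1+\norm a_{H^m})\sup_n\norm{u_n}_{H^{j+1}},\qquad0\leq j\leq m .
\]
We apply this $m+1$ times in \eqref{eq:inversion}. As $f$ has at most $2m+1$ modes,
\begin{equation}\label{eq:first}
\norm f_{L^2}\leq A\sum_{k=0}^m\norm{M_a^kf}_\B .
\end{equation}

Suppose that $\delta=\sum_k\norm{M_a^kf}_{0,m+\half}$ is finite. By Lemma \ref{lem:h}, the norm of $e^{-Da}f$ in $L^2(\OM;H^1(\sph))$ is at most $A\norm f_{L^2}$. Proposition \ref{prop:angular} and H\"older's inequality yield
\[
\norm{M_a^kf}_{\frac45,0}\leq\norm{M_a^kf}_{0,0}^{\frac1{15}}\norm{M_a^kf}_{\frac67,0}^{\frac{14}{15}}\leq A\,\delta^{\frac1{15}}\big(\delta+\norm f_{L^2}\big)^{\frac{14}{15}} .
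\]
Together with \eqref{eq:first}, this gives $\delta+\norm f_{L^2}\leq A\,\delta^{\frac1{15}}(\delta+\norm f_{L^2})^{\frac{14}{15}}$, and \eqref{eq:main} follows.

It remains to prove the last assertion of the theorem. Fix $\theta$ and let $F\in C_c^\infty(\OM)$. On $\Gam_+$,
\[
M^kF=\sin\alpha\int_{-1}^1\tau^kF(\cos\alpha\,\btheta^\perp+\tau\sin\alpha\,\btheta)\,d\tau .
\]
Differentiate $j$ times in $\alpha$. The terms in which the factor $\sin\alpha$ is differentiated contain only $\nabla^iF$ with $i<j$, and on each chord $|\nabla^iF|\leq M^0|\nabla^{i+1}F|$. Hence $|\del_\alpha^jM^kF|\lesssim\sum_{i\leq j}M^0|\nabla^iF|$. As in \eqref{eq:ML2}, it follows that $M^k:H_0^j(\OM)\to H_+^j$ is bounded, uniformly in $\theta$. By interpolation, $M^k$ maps the functions in $H^{m+1/2}(\BR^2)$ supported in $\ol\OM$ to $H_+^{m+1/2}$.

By Moser's inequality, $L^\infty\cap L^2(\sph;H^{m+1/2})$ is a Banach algebra, both on $\OM\times\sph$ and on the torus. By Lemma \ref{lem:h} it contains $h^+$ and its trace. Hence $M_a^kf=e^{h^+}M^k(e^{-h^+}f)$ belongs to it for the stated class of $f$. \qed

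\begin{proof}[Proof of Corollary \ref{cor:Rd}]
After a dilation, $a$ and $\bbf$ are supported in $|x|\leq\half$. If $d=2$, the data vanish for $|s|>\half$, and so $\norm{M_a^k\bbf}_{0,m+\half}$ is equivalent to the norm of $I_a^k\bbf$ in $L^2(\sph;H^{m+1/2}(\BR))$. If $d>2$, let $P$ be a two dimensional subspace. Apply the planar estimate to the tangential part of $\bbf$ on each plane $y+P$, $y\perp P$. The constants are uniform because $a\in C^m$. Integration in $y$ gives
\[
\int_{P\cap\mathbb S^{d-1}}\norm{\langle\bbf,\btheta^m\rangle}_{L^2(\BR^d)}^2d\btheta\lesssim\sum_{k=0}^m\int_{P\cap\mathbb S^{d-1}}\norm{I_a^k\bbf(\cdot,\btheta)}_{H^{m+1/2}}^2d\btheta .
\]
Now average over $P$.
\end{proof}

\section{Proof of Theorem \ref{th:exponents}}\label{sec:exponents}

\subsection{Sufficiency}
Let $g=I_a^k\bbf$ and $r=m+k$. Since $g$ is even in $\alpha$ and $\max|n\pm N|\geq|N|$, \eqref{eq:norm} gives $\norm g_{0,p+q}\lesssim\norm g_{p,q}$. Under \eqref{eq:condition} we therefore have
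\[
\norm g_{0,r+\half+\varepsilon}\lesssim\norm g_{p_k,q_k},
\]
with $\varepsilon=0$ if $r$ is odd, and with some $0<\varepsilon<\half$ if $r$ is even. Assume that the right side is finite.

By Hardy's inequality in $H_0^m(\OM)$, the function $F=(1-|x|^2)^{-m}|\bbf|$ is in $L^2(\OM)$. On a chord, $1-|x|^2\leq\mu^2$ and $|t|\leq\mu$, so $|g|\lesssim\mu^{2m+k}M^0F$ on $\Gam_+$. By \eqref{eq:ML2}, $\mu^{-r-1}g(\cdot,\theta)\in L^2(\BT)$ for almost every $\theta$. For almost every $\theta$, the function $g(\cdot,\theta)$ is also of class $C^{r-1}$, and of class $C^r$ if $r$ is even. By Taylor's formula, all these derivatives vanish at $\alpha=0$ and $\alpha=\pi$. Hence
\[
\del_\alpha^r(\mathbf 1_{(0,\pi)}g)=\mathbf 1_{(0,\pi)}\del_\alpha^rg .
\]
If $r$ is odd, then $\del_\alpha^rg$ is odd. On odd functions, multiplication by $\mathbf 1_{(0,\pi)}$ is bounded in $L^2$ and in $H^1$, hence in $H^{1/2}$. If $r$ is even, we use instead that this multiplication is bounded on the functions in $H^{1/2+\varepsilon}$ which vanish at $0$ and $\pi$; see \cite[Chapter 1, Section 11]{LM}. In both cases $\mathbf 1_{(0,\pi)}g$ is bounded in $L^2(\sph;H_+^{r+1/2})$. Dividing $k$ times by $\sin\alpha$ and using Lemma \ref{lem:circle}(i), we obtain
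\[
\norm{M_a^k\bbf}_{0,m+\half}\lesssim\norm{I_a^k\bbf}_{p_k,q_k}.
\]
Now \eqref{eq:pq} follows from Theorem \ref{th:main}.

\subsection{Fields with a single non-zero moment}
In the rest of this section $a=0$ and $k$ is fixed. For a real $\varphi\in C_c^\infty(\OM)$, let $\sum_i\lambda^i\varphi_i(x)$ be the Taylor series at $\lambda=0$ of $(1+\lambda^2)\varphi(x+\lambda x^\perp)$. Each $\varphi_i$ is obtained from $\varphi$ by a differential operator with polynomial coefficients. Put
\begin{equation}\label{eq:test}
f=\sum_{i=0}^{m-k}X^{k+i}X_\perp^{m-k-i}\varphi_i .
\end{equation}
This is a homogeneous polynomial of degree $m$ in $\btheta$, so it defines a real symmetric $m$-tensor $\bbf$ with components in $C_c^\infty(\OM)$.

\begin{lemma}\label{lem:test}
The field \eqref{eq:test} satisfies $I^l\bbf=0$ for $0\leq l\leq m$, $l\neq k$, and
\[
I^k\bbf=(-1)^kk!\,\del_s^{m-k}R\varphi,\qquad\norm{\nabla^m\varphi_{m-k}}_{L^2}\lesssim\norm\bbf_{L^2}.
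\]
\end{lemma}

\begin{proof}
The Fourier transform of $(1+\lambda^2)\varphi((1+\i\lambda)x)$ is $\hat\varphi(\xi/(1-\i\lambda))$. Let $\xi=\tau\btheta+\varsigma\btheta^\perp$ with $\varsigma\neq0$, and take $\lambda=\tau/\varsigma$. Then $\xi/(1-\i\lambda)=\varsigma\btheta^\perp$. By Taylor's formula in $\lambda$, as $\tau\to0$,
\[
\hat f(\xi,\theta)=(\i\tau)^k(\i\varsigma)^{m-k}\sum_{i=0}^{m-k}\lambda^i\hat\varphi_i(\xi)=(\i\tau)^k(\i\varsigma)^{m-k}\hat\varphi(\varsigma\btheta^\perp)+O(\tau^{m+1}).
\]
The Fourier transform of $I^l\bbf$ in $s$ is $(\i\del_\tau)^l\hat f|_{\tau=0}$, which gives the formulas for the moments. For $\btheta=\xi/|\xi|$ we have $\hat f(\xi,\theta)=(\i|\xi|)^m\hat\varphi_{m-k}(\xi)$, which gives the inequality.
\end{proof}

\subsection{Necessity}
Write $x=e^{-u/2+\i\omega}$. For large $L$ let $y=(L\omega,L^2u)$ and $\varphi(x)=\chi(y)$, where $\chi\in C_c^\infty((-1,1)\times(1,2))$ is real and non-zero. The support of $\varphi$ lies in a region of area comparable to $L^{-3}$, and
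\[
\varphi(x+\lambda x^\perp)=\chi\big(y_1+L\arctan\lambda,\;y_2-L^2\log(1+\lambda^2)\big).
\]
As a function of $y$, $L^{-i}\varphi_i$ therefore converges in $C_c^\infty$ to the coefficient $\chi_i$ of $\lambda^i$ in $\chi(y_1+\lambda,y_2-\lambda^2)$. The function $\del_{y_2}^m\chi_i$ is a non-zero constant coefficient operator applied to $\chi$, so it does not vanish identically. Taking $m$ radial derivatives in Lemma \ref{lem:test}, we get
\begin{equation}\label{eq:lower}
\norm\bbf_{L^2}\gtrsim L^{3m-k-\frac32}.
\end{equation}

On the other hand, $I^k\bbf$ is a combination of the functions $Rv$, $v=\del_x^\nu\varphi$, $|\nu|=m-k$, with fixed trigonometric polynomials as coefficients. As a function of $y$, $L^{-2(m-k)}v$ is bounded in $C_c^\infty$. In the variables $y$, the operator $\mathcal L$ in \eqref{eq:L} is $L^2$ times an operator whose coefficients are bounded, with all their derivatives, on the support of $\chi$. Hence the norms \eqref{eq:Zscale} satisfy $\norm v_{(r)}\lesssim L^{2(m-k)+r-3/2}$ for even $r\geq0$, and by interpolation for all $r\geq0$.

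By \eqref{eq:SVD}, the norm of the odd extension of $Rv|_{\Gam_+}$ in $H^j(\Gam\times\sph)$ is at most a multiple of $\norm v_{(j-1/2)}$. Since $Rv$ vanishes near $\alpha=0,\pi$, for integer $j$ the same is true of its even extension and of its extension by zero. Using Lemma \ref{lem:circle}(i) for the normalized moment, we obtain
\[
\norm{I^k\bbf}_{H^j(\Gam\times\sph)}\lesssim L^{2m-2k+j-2},\qquad\norm{M^k\bbf}_{H^j(\Gam\times\sph)}\lesssim L^{2m-k+j-2}
\]
for integers $j\geq1$. By interpolation these bounds hold for all real $j\geq1$. Take $j=\max(1,p_k+q_k)$, note that $\norm\cdot_{p_k,q_k}\lesssim\norm\cdot_{H^j}$, and compare with \eqref{eq:lower} as $L\to\infty$. This proves (ii), and shows that \eqref{eq:pq} requires $p_k+q_k\geq m+k+\half$.

Finally, suppose that $m+k$ is even, that $p_k+q_k=m+k+\half$, and that \eqref{eq:pq} holds for real fields in $C_c^\infty(\OM)$. The integer $n=3m-k$ is even. A distribution in $H^{-n-1/2}(\BT)$ supported in $\{0,\pi\}$ has order at most $n-1$, so it annihilates $\sin^n\alpha$. By the Hahn--Banach theorem, $\sin^n\alpha$ is the limit in $H^{n+1/2}(\BT)$ of smooth real functions $g_j$ vanishing near $0$ and $\pi$. By averaging, we may take $g_j$ invariant under $\alpha\mapsto-\alpha$ and $\alpha\mapsto\pi-\alpha$. Then $g_j$ is an even function in $C_c^\infty(-1,1)$ of the variable $s$. By Abel inversion, $g_j=R\varphi^{(j)}$ with a real radial $\varphi^{(j)}\in C_c^\infty(\OM)$. Also $\sin^n\alpha=R\varphi$, where $\varphi=c(1-|x|^2)^{(n-1)/2}$ and $c\neq0$. By \eqref{eq:SVD}, $\varphi^{(j)}\to\varphi$ in $L^2(\OM)$.

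By Lemma \ref{lem:circle}(ii), the functions $\del_s^{m-k}g_j$ are bounded in $H^{m+k+1/2}(\BT)$. By \eqref{eq:pq} and Lemma \ref{lem:test}, $\nabla^m\varphi^{(j)}_{m-k}$ is bounded in $L^2(\OM)$. Passing to the limit in the sense of distributions, we get $\nabla^m\varphi_{m-k}\in L^2(\OM)$. However, $\varphi_{m-k}$ is the coefficient of $\lambda^{m-k}$ in
\[
c\,(1+\lambda^2)\big(1-|x|^2-\lambda^2|x|^2\big)^{\frac{n-1}2}.
\]
It equals $(1-|x|^2)^{m-1/2}$ times a polynomial in $|x|^2$ which does not vanish on $\Gam$. Its $m$-th radial derivative is not square integrable, a contradiction. \qed

\section{Proof of Theorem \ref{th:rough}}\label{sec:rough}

The idea is that an oscillation $a$ of the attenuation can be compensated, to leading order, by adding the field $X^ma$ to a suitable smooth source. We first carry this out in a small disc.

\begin{lemma}\label{lem:local}
Let $B\subset\half\OM$ be a disc with center $c$ and radius $\varrho$, and let $\delta>0$ and $0<\kappa<1$. There exist $0\leq a\in C_c^\infty(B)$ and a real symmetric $m$-tensor $\bbf$ with components in $C_c^\infty(B)$, such that
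\[
\norm\bbf_{L^2}=1,\qquad\norm a_{C^{m-1,\kappa}}\leq\delta,\qquad\sum_{k=0}^m\sup_\theta\norm{I_a^k\bbf(\cdot,\theta)}_{H^{m+1/2}(\BR)}\leq\delta,
\]
and $|\del_x^\nu Da(x,\theta)|\leq\delta$ whenever $|\nu|\leq m+1$, $x\in\OM$ and $|x_1-c_1|\geq2\varrho$.
\end{lemma}

\begin{proof}
Write $\btheta=(\theta_1,\theta_2)$. Choose a real $\eta=\eta_1(x_1)\eta_2(x_2)\in C_c^\infty(B)$ with both factors equal to $1$ on a square $Q$ centered at $c$. Choose a non-zero $\chi\in C_c^\infty(Q)$, $\chi\geq0$. For $K\geq1$ and large $N$, set
\[
f^0=-\operatorname{sgn}(x_2-c_2)\,\theta_2^m\,\del_{x_2}^{m+1}\eta,\qquad a=KN^{-m}\chi(x)(1+\cos Nx_1),\qquad f=f^0+X^ma .
\]
Both $f^0$ and $f$ are smooth real $m$-tensors supported in $B$. The component $f_{1\cdots1}$ is $\del_{x_1}^ma$, and its $L^2$ norm tends to $K\norm\chi_{L^2}/\sqrt2$ as $N\to\infty$.

We claim that, for $j=m$ and $j=m+1$,
\begin{equation}\label{eq:claim}
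\sup_\theta\norm{I_a^kf(\cdot,\theta)-I^kf^0(\cdot,\theta)}_{C^j(\BR)}\leq C_KN^{j-m-1}.
\end{equation}
Indeed, the difference equals
\[
I^k\big[(e^{-Da}-1+Da)f^0\big]+I^k\big[(e^{-Da}-1)X^ma\big]+I^k\big[X^ma-(Da)f^0\big].
\]
The $x$-derivatives of order $i\geq0$ of $a$ and $Da$ are $O(N^{i-m})$. Hence the first term is $O(N^{j-2m})$ in $C^j$. The second term equals $-\int X\big(t^k(e^{-Da}-1)\big)X^{m-1}a\,dt$. Since $Xe^{-Da}=ae^{-Da}$, it is $O(N^{j-m-1})$ in $C^j$. By integration by parts and Fubini's theorem, the third term equals $\int a\,b\,dt$, where
\[
b(x,\theta)=(-1)^m\del_t^m(t^k)-\int_{-\infty}^t t'^kf^0(s\btheta^\perp+t'\btheta,\theta)\,dt' .
\]
On a vertical line through $Q$, with either orientation, $f^0=\del_t^{m+1}\eta$ on the half line which precedes $Q$, and $f^0=0$ in $Q$. As $k\leq m$, integration by parts shows that $b=0$ for $x\in Q$ and $\theta_1=0$. Thus $\chi b=\theta_1\tilde b$, where $\tilde b$ is smooth, supported in $Q$, and independent of $N$. Since $\theta_1\cos Nx_1=N^{-1}X\sin Nx_1$, one more integration by parts shows that the third term is $O(N^{j-m-1})$ in $C^j$. This proves \eqref{eq:claim}.

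By interpolation, $I_a^kf\to I^kf^0$ in $H^{m+1/2}(\BR)$, uniformly in $\theta$, as $N\to\infty$. The limit does not depend on $K$. Also $\norm a_{C^{m-1,\kappa}}=O(N^{\kappa-1})$. If $x\in\OM$ and $|x_1-c_1|\geq2\varrho$, the ray from $x$ meets $B$ only when $|\theta_1|\geq\varrho/2$. Repeated integration by parts along the ray then shows that $\del_x^\nu Da\to0$ uniformly for such $x$. To finish, choose $K$ large, then $N$ large, and normalize $f$.
\end{proof}

For $j\geq1$ let $B_j$ have center $(4^{-j},0)$ and radius $4^{-j-1}$. Let $a_j$ and $\bbf_j$ be given by Lemma \ref{lem:local} for $B_j$, with $\delta=2^{-j}$ and $\kappa=j/(j+1)$. Then $a=\sum_ja_j$ is non-negative, has compact support in $\OM$, and belongs to $C^{m-1,\kappa}$ for every $\kappa<1$.

The function $D(a-a_j)$ is constant along the chords of $B_j$. Denote its value by $b_j(s,\theta)$, so that
\[
I_a^k\bbf_j=e^{-b_j}I_{a_j}^k\bbf_j .
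\]
For $i\neq j$, the disc $B_j$ lies in the region where the last estimate of Lemma \ref{lem:local} applies to $a_i$. Hence $|\del_s^lb_j|\lesssim1$ for $l\leq m+1$, uniformly in $j$, on the interval of those $s$ whose lines meet $B_j$. Outside this interval the data vanish, and we may extend $b_j$ by its Taylor polynomials at the endpoints. Thus $I_a^k\bbf_j$ is $O(2^{-j})$ in $L^2(\sph;H^{m+1/2}(\BR))$. Since it vanishes for $|s|>\half$, we conclude that $\norm{M_a^k\bbf_j}_{0,m+\half}\lesssim2^{-j}$. \qed

\section{Conclusion}

The attenuated momenta ray transform in the disc is inverted by a closed formula, and the inversion costs exactly $m+\half$ derivatives of the normalized data. The estimate at this order holds for all attenuations in $H^m$, and in no larger space of the scale $H^r$. Without the normalization, the short chords force $k$ further derivatives on the $k$-th moment, and the admissible exponents are those in \eqref{eq:condition}. The necessary conditions concern estimates valid for all attenuations, and we have not excluded better estimates for particular ones. We have also not determined the least regularity of $a$ for estimates with stronger norms on the data than those in \eqref{eq:main}.

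\appendix

\section{Elementary estimates on the circle}\label{app:circle}

We use the discrete Hardy inequality, which also appears in \cite[Section 3]{FOST}: for $r\geq0$,
\begin{equation}\label{eq:hardy}
\sum_{n\geq0}\jp n^{2r}\Big(\sum_{j\geq n}|c_j|\Big)^2\lesssim\sum_{n\geq0}\jp n^{2r+2}|c_n|^2 .
\end{equation}

\begin{lemma}\label{lem:circle}
Let $r\geq0$ and $\del_s=-(\sin\alpha)^{-1}\del_\alpha$.

\textup{(i)} If $u\in H^{r+1}(\BT)$ and $u(0)=u(\pi)=0$, then $\norm{u/\sin\alpha}_{H^r}\lesssim\norm u_{H^{r+1}}$. In particular, division by $\sin\alpha$ maps $H_+^{r+1}$ to $H_+^r$.

\textup{(ii)} The operators $\del_s:H_\ev^{r+2}\to H_\ev^r$ and $\sin^l\!\alpha\,\del_s^l:H_\ev^{r+l}\to H^r(\BT)$, $l\geq0$, are bounded.

\textup{(iii)} The map $\psi\mapsto\psi(\cos\alpha)$ is bounded from $H^r(\BR)$ to $H^r(\BT)$ for $r\geq1$, and from $H^{1/2}(\BR)$ to $L^2(\BT)$.
\end{lemma}

\begin{proof}
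(i) The Fourier coefficients of $u$ with even index sum to zero, and so do those with odd index. Hence the coefficients of $v=u/\sin\alpha$ are
\[
v_N=2\i\sum_{j\geq0}u_{N+1+2j}=-2\i\sum_{j\geq0}u_{N-1-2j}.
\]
Use the first sum for $N\geq0$, the second for $N<0$, and apply \eqref{eq:hardy}.

(ii) If $u$ is even, then $\del_\alpha u$ is odd, and (i) gives the first claim. The operators $Q_l=\sin^l\!\alpha\,\del_s^l$ satisfy $Q_0=1$, $Q_1=-\del_\alpha$ and $Q_{l+1}=-\del_\alpha Q_l+l\cos\alpha\,Q_{l-1}\del_s$. The second claim follows by induction.

(iii) For an integer $r\geq1$, the highest term of $\del_\alpha^r[\psi(\cos\alpha)]$ has squared norm $2\int_{-1}^1\mu^{2r-1}|\psi^{(r)}|^2ds$, and the other terms are bounded by Sobolev embedding. Interpolation gives all $r\geq1$. The last claim follows from H\"older's inequality, since $H^{1/2}(\BR)\subset L^6$ and $\mu^{-1}\in L^{3/2}(-1,1)$.
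\end{proof}

\section{A weighted backprojection estimate}\label{app:zernike}

Let $\omega=\arg x$ and $E=x\cdot\nabla$. We recall the following facts about the Zernike polynomials $Z_{n,j}$, where $|j|\leq n$ and $n-j$ is even; see \cite{marr,monard20}. They form an orthonormal basis of $L^2(\OM)$, and those with $n\leq N$ span the polynomials of degree at most $N$. They satisfy $\del_\omega Z_{n,j}=\i jZ_{n,j}$, and $Z_{n,j}=\sqrt{(n+1)/\pi}\,e^{\i j\omega}$ on $\Gam$. Moreover,
\begin{equation}\label{eq:U}
U_n(x\cdot\btheta^\perp)=\sqrt{\frac\pi{n+1}}\sum_jZ_{n,j}(x)e^{-\i j(\theta+\frac\pi2)},
\end{equation}
and $\mathcal LZ_{n,j}=(n+1)^2Z_{n,j}$ for
\begin{equation}\label{eq:L}
\mathcal L=(E+1)^2-\Delta=(1-|x|^{-2})E^2+2E+1-|x|^{-2}\del_\omega^2 .
\end{equation}
Let $\Pi_n$ be the orthogonal projection onto the span of the $Z_{n,j}$ with $n$ fixed, and let
\begin{equation}\label{eq:Zscale}
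\norm v_{(r)}^2=\sum_n(n+1)^{2r}\norm{\Pi_nv}_{L^2(\OM)}^2 .
\end{equation}
For $v\in L^2(\OM)$, the $N$-th sine coefficient of $Rv|_{\Gam_+}$ is $c_N(\theta)=\frac2\pi\int_\OM v\,U_{N-1}(x\cdot\btheta^\perp)\,dx$. By \eqref{eq:U} it is a trigonometric polynomial of degree less than $N$, and
\begin{equation}\label{eq:SVD}
Rv|_{\Gam_+}=\sum_{N\geq1}c_N(\theta)\sin N\alpha,\qquad\norm{c_N}_{L^2(d\theta)}^2=\frac8N\norm{\Pi_{N-1}v}^2_{L^2(\OM)} .
\end{equation}

\begin{lemma}\label{lem:back}
Let $l\geq0$ be an integer, $\phi\in L^2(\sph;H_\ev^{l+1/2})$ and $c\in C^\infty(\sph)$. Then
\[
\norm{\int_0^{2\pi}c(\theta)\,t^l\,\del_s^{l+1}\phi(s,\theta)\,d\theta}_{L^2(\OM)}\lesssim\norm c_{L^\infty}\norm\phi_{L^2(\sph;H_\ev^{l+1/2})},
\]
where $s=x\cdot\btheta^\perp$, $t=x\cdot\btheta$, and the integral is understood as a distribution in $\OM$.
\end{lemma}

\begin{proof}
By density we may assume that $\phi=\sum\phi_N(\theta)T_N(s)$ is a finite sum. Let $Y=\int c\,\del_s\phi\,d\theta$. Since $T_N'=NU_{N-1}$, \eqref{eq:U} and Bessel's inequality give $\norm{\Pi_{N-1}Y}^2\lesssim N\norm{c\,\phi_N}^2_{L^2}$. Thus $\norm Y_{(l)}$ is bounded by the right side of the asserted estimate.

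Since $(x+\lambda x^\perp)\cdot\btheta^\perp=s+\lambda t$, the integral to be estimated is $\del_\lambda^lY(x+\lambda x^\perp)|_{\lambda=0}$. The map $x\mapsto x+\lambda x^\perp$ is the rotation by $\arctan\lambda$ followed by the dilation by $\sqrt{1+\lambda^2}$. Hence this derivative is a linear combination of the functions $\del_\omega^iE^jY$ with $i+2j\leq l$. It therefore suffices to show that, for polynomials $v$ and $r\geq0$,
\[
\norm{\del_\omega v}_{(r)}\leq\norm v_{(r+1)},\qquad\norm{Ev}_{(r)}\lesssim\norm v_{(r+2)} .
\]
The first inequality holds because $|j|\leq n$ for $Z_{n,j}$. For the second, note that $E$ commutes with rotations and does not raise the degree, and that
\[
\int_\OM\big(\bar v\,Eu+u\,E\bar v+2u\bar v\big)\,dx=\int_\Gam u\bar v .
\]
It follows that
\[
EZ_{n,j}=nZ_{n,j}+2\sum_{n'<n}\sqrt{(n+1)(n'+1)}\,Z_{n',j}.
\]
So, if $v_{n,j}$ are the Zernike coefficients of $v$, those of $Ev$ satisfy
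\[
|(Ev)_{n,j}|\leq2\sqrt{n+1}\sum_{n'\geq n}\sqrt{n'+1}\,|v_{n',j}| .
\]
Apply \eqref{eq:hardy} with $r+\half$ in place of $r$, and sum over $j$.
\end{proof}

\end{document}
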